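\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MSE}{\mathrm{MSE}}

\begin{document}

\title{The optimal radius in Wasserstein distributionally robust learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constants, how large a Wasserstein ball around the empirical distribution must be for its worst-case loss to bound the true loss. Let the data lie in the unit ball of $\ell_q^m$, $2\le q\le\infty$, let the transport cost be $\|u-w\|_q^\rho$ with $\rho\ge2$, and put $V=\min\{q,\log m\}$. A transport budget of order
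\[
\big(V\log(e+n/V)+\log(1/\alpha)\big)/n
\]
gives such a bound with probability $1-\alpha$, simultaneously for all linear predictors and all convex losses. There is no remainder term and no further assumption on the distribution. For $m\ge n$ this order is optimal, and the square-root LASSO needs it even to bound its own prediction error. The proof shows that, in every direction, the ball contains a distribution that dominates the true one in convex order. It rests on a contraction inequality in which the Lipschitz constant of a convex loss is replaced by the $L^2$ norm of its derivative. Upper bounds are also given for general norms, unbounded data and multivariate convex losses.
\end{abstract}

\maketitle

\section{Introduction}

Distributionally robust optimization (DRO) minimizes the largest expected loss over all distributions that can be reached from the empirical one with a transport budget $\delta$. Blanchet, Kang and Murthy \cite{BKM} showed that several regularized estimators have this form, with $\delta$ acting as the regularization parameter. The basic statistical question is how to choose $\delta$.

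The usual reason to solve a robust problem is to obtain a \emph{certificate}: a computed value which, with high confidence, bounds the out-of-sample loss of the computed decision. A ball that contains the true distribution gives a certificate for every loss, but its radius decays like $n^{-1/m}$ in dimension $m$. The Robust Wasserstein Profile Inference (RWPI) method of \cite{BKM} selects a radius of order $n^{-1/2}$, but it is designed to cover the optimal parameter. We find the smallest budget that gives a certificate for all convex losses of a linear predictor. For quadratic costs it is larger than the RWPI scale by one logarithm.

\subsection{Certificates in linear regression}

Let $P_n$ be the empirical distribution of $n$ independent samples from $P$. We write $Pf$ for $\int f\,dP$. The letters $C,c$ denote positive absolute constants, which may change from line to line.

\begin{example}[Square-root LASSO]\label{ex:lasso}
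Let $(X,Y)\in[-1,1]^{d+1}$, and let $\MSE(\beta)$ and $\MSE_n(\beta)$ be the means of $(Y-\beta^TX)^2$ under $P$ and $P_n$. If the cost is the squared $\ell_\infty$ distance, the worst-case loss at budget $\delta=\lambda^2$ equals
\begin{equation}\label{eq:lasso}
\Big(\sqrt{\MSE_n(\beta)}+\lambda\|\beta\|_1+\lambda\Big)^2 ;
\end{equation}
see \cite[Proposition 2]{BKM} and its proof. A minimizer $\hat\beta$ is a square-root LASSO estimator.
\end{example}

\subsubsection{The size of the budget.}
At a fixed confidence level, RWPI prescribes $\lambda^2$ of order $(\log d)/n$. Theorem \ref{thm:lasso} identifies the level at which the minimum of \eqref{eq:lasso} becomes an upper confidence bound on $\MSE(\hat\beta)$ for every $P$. When $n\le d\le e^n$, it is
\[
\lambda^2\asymp\frac{\log d}{n}\,\log\Big(e+\frac{n}{\log d}\Big).
\]
The same budget, on the same event, certifies least absolute deviations, quantile regression at all levels, Huber regression at all scales, and every other convex loss of the residual.

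\subsubsection{The associated profile function.}
The profile function of \cite{BKM} is the cost of moving $P_n$ to a distribution under which a given parameter is optimal. We study the cost of moving $P_n$ to a distribution under which a given linear score is \emph{at least as risky} as under $P$, in the sense of convex order.

It matters that we ask for domination and not for equality. Suppose that $P$ is uniform on $\{0,1\}$. To turn $P_n$ into $P$, mass of order $n^{-1/2}$ must cross the interval, at quadratic cost $n^{-1/2}$. To dominate $P$, it suffices to displace the atoms by order $n^{-1/2}$, at cost $n^{-1}$. We show that this saving persists uniformly over all directions, in any dimension.

\subsection{The contribution in general terms}\ \par

\textbf{A)} We prove that the deviation between the empirical and true means of a convex loss is controlled by the $L^2$ norm of its derivative, uniformly over predictors and losses (Theorem \ref{thm:grad}).

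\textbf{B)} We deduce a uniform bound on the profile function (Theorem \ref{thm:profile}). It gives exact certificates and oracle inequalities for every risk functional that respects convex order (Theorem \ref{thm:cert}).

\textbf{C)} We prove matching lower bounds for all $\ell_q$ costs with $q\ge2$ and all orders $\rho\ge2$ (Theorem \ref{thm:opt}), and for the square-root LASSO solution itself (Theorem \ref{thm:lasso}).

\textbf{D)} We give certificates for convex losses that depend on several scores (Theorem \ref{thm:pieces} and Proposition \ref{prop:vc}).

\subsection{Related literature on the radius in DRO}

The certificate based on covering $P$ is due to Mohajerin Esfahani and Kuhn \cite{EK}. Gao \cite{Gao} obtains radii of order $n^{-1/2}$ for orders $\rho\in[1,2]$, with a remainder term, when $P$ satisfies a transportation inequality. Azizian, Iutzeler and Malick \cite{AIM} obtain bounds without remainder under regularity conditions on the losses. Le and Malick \cite{LM} allow nonsmooth losses, with a budget of order $n^{-1/2}$; for quadratic cost this is a radius of order $n^{-1/4}$. These papers allow nonconvex losses, and their bounds depend on the loss class.

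The closest setting to ours is that of Wu, Li and Mao \cite{WLM}, who build on Montiel Olea, Rush, Velez and Wiesel \cite{ORVW}. For linear predictors and arbitrary risk functionals they use a budget of order $\sqrt{m/n}$, up to logarithms. For a restricted family of functionals they reach a radius of order $\sqrt{m/n}$, multiplied by a factor that depends on the functional. For bounded data and squared Euclidean cost, our budget is of order $(\log n)/n$. It depends neither on the dimension nor on the convex loss.

\subsection{Connections to empirical processes and weak transport}

For the square loss, Theorem \ref{thm:grad} is an inequality of a known type, and we claim no novelty for that case. The Hilbert space inequality is due to Rudelson \cite{Rud}, and uniformly convex spaces were treated in \cite{GMPT}. The $\ell_1$ case underlies the restricted isometry property. There the sharp number of samples was recently obtained by Burstein, Iosevich and Krause \cite{BIK} through entropic descent, matching the lower bound of \cite{BLLMR}. Related bounds for a fixed smooth loss are in \cite{SST}. What Theorem \ref{thm:grad} adds is normalization by the derivative and uniformity over all convex losses, still with a single logarithm. Both are needed to control transport. The role of the derivative as a regularizer in DRO is studied in \cite{GCK}.

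The proof borrows several devices. Building covers from online mistake bounds goes back to Zhang \cite{Zh}, and Lemma \ref{lem:code} is a multiscale descent argument of this kind, with a potential in the style of Pisier and Burkholder \cite{Pis,FRS}. Level-set decompositions were used by Bourgain \cite{Bou} and by Haviv and Regev \cite{HR}, and offset Rademacher processes in \cite{LRS}. Projection in convex order on the line, recalled in Proposition \ref{prop:iso}, is known from \cite{GRSST,ACJ}. Our lower bound uses Riesz products, which play the role of the subspace indicators in \cite{BLLMR}.

\subsection{Organization of the paper}

Section \ref{sec:def} gives definitions. Section \ref{sec:profile} covers \textbf{A)} and the profile function. Section \ref{sec:radius} covers the certificates, together with \textbf{C)} and \textbf{D)}. Proofs are in Appendix \ref{sec:proofs}.

\section{Transport costs, convex order and the geometry of the data}\label{sec:def}

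\subsection{Transport costs}
Fix a norm $\|\cdot\|$ on $\R^m$, with dual norm $\|\cdot\|_*$. For $\rho\ge1$, let $\D_\rho(Q,P)$ be the infimum of $\E\|U-W\|^\rho$ over couplings of $U\sim Q$ and $W\sim P$. Set
\[
\U_\delta(P)=\{Q:\D_\rho(Q,P)\le\delta\}.
\]
We call $\delta$ the budget and $\delta^{1/\rho}$ the radius. As in \cite{BKM}, the support of $Q$ is unrestricted. Unless stated otherwise, $\rho=2$.

The samples are $W_1,\dots,W_n$, and $P^\beta$ is the law of the score $\beta^TW$ under $P$. In regression, $W=(X,Y)$ and the score is the residual. In classification with labels $\pm1$, we take $W=YX$; moving $W$ then amounts to moving $X$ with the label held fixed.

\subsection{Convex order}
For laws on $\R$, write $\mu\preceq\nu$ if $\mu\ell\le\nu\ell$ for every convex $\ell:\R\to\R$. It suffices to check Lipschitz $\ell$. A \emph{risk functional} is a map $\varrho$ from laws with finite variance to $(-\infty,\infty]$ that is nondecreasing for $\preceq$. Examples are expected convex losses, the variance, the conditional value-at-risk, and suprema of mixtures of these.

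\subsection{The martingale constant}
Let $\W$ be a subset of the unit ball, and let $\eps_1,\eps_2,\dots$ be independent uniform signs. We call $M\ge1$ a \emph{martingale constant} of $\W$ if
\begin{equation}\label{eq:M}
\E\Big\|\sum_{t}\eps_ta_tw_t\Big\|\le M\Big(\E\sum_t a_t^2\Big)^{1/2}
\end{equation}
for all finite sequences in which $a_t\in\R$ and $w_t\in\W$ are functions of $\eps_1,\dots,\eps_{t-1}$. Put
\[
\Lambda_n=M^2\log(e+n/M^2).
\]
This is increasing in $M$, so $\Lambda_n\ge\log(e+n)$.

\begin{example}[$\ell_q$ costs]\label{ex:lq}
For $2\le q<\infty$ one has $\frac12(\|x+y\|_q^2+\|x-y\|_q^2)\le\|x\|_q^2+(q-1)\|y\|_q^2$ \cite{BCL}. By iteration, $M^2=q-1$ works for the unit ball of $\ell_q^m$. If $m\ge3$ and $q\ge q_0=1+\log m$, then $\|x\|_q\le\|x\|_{q_0}\le e\|x\|_q$. Hence, for all $q\in[2,\infty]$, we may take
\[
M^2=e^2V,\qquad V=\min\{q,\log m\}.
\]
\end{example}

\section{The convex-order profile function}\label{sec:profile}

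\subsection{Definition and an explicit formula}
Define
\[
R_n(\beta;\rho)=\inf\big\{\D_\rho(Q,P_n):\ P^\beta\preceq Q^\beta\big\}.
\]
Convex order preserves means, so $\sup_\beta R_n(\beta;\rho)\ge\|\E_{P_n}W-\E_PW\|^\rho$. The right side is the RWPI profile function of the mean. By symmetrization and \eqref{eq:M}, it is at most of order $(M^2/n)^{\rho/2}$ in probability.

Let $\mu,\nu$ be laws on $\R$ with finite variance and quantile functions $x_\mu,x_\nu$. Let $\mathcal K$ be the closed convex cone of nondecreasing functions in $L^2(0,1)$, and let $u$ be the projection of $x_\mu-x_\nu$ onto $\mathcal K$. Thus
\begin{equation}\label{eq:proj}
\langle\varphi,x_\mu-x_\nu-u\rangle\le0\quad(\varphi\in\mathcal K),\qquad\langle u,x_\mu-x_\nu-u\rangle=0 .
\end{equation}
Set
\[
\dd(\mu|\nu)=\|u\|_{L^2}=\sup\{\langle\varphi,x_\mu-x_\nu\rangle:\varphi\in\mathcal K,\ \|\varphi\|_{L^2}\le1\}.
\]
The last expression shows that $\dd$ satisfies the triangle inequality. It also shows that $\dd$ is at most the Wasserstein distance $\|x_\mu-x_\nu\|_{L^2}$.

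\begin{proposition}\label{prop:iso}
Let $P_0$ be a law on $\R^m$ with finite second moments, let $\|\beta\|_*=1$, and take $\nu=P_0^\beta$ above. There is a law $Q$ with $\mu\preceq Q^\beta$ and $\D_\rho(Q,P_0)\le\int_0^1|u|^\rho$ for all $\rho\ge1$. For $\rho=2$ no such $Q$ has smaller cost. In particular, $R_n(\beta;2)=\dd(P^\beta|P_n^\beta)^2$.
\end{proposition}

\subsection{A contraction inequality for convex losses}
Let $\Psi$ be the set of convex functions on $\R$ whose derivative is Lipschitz, with any Lipschitz constant. Define
\[
\Gamma_n=\sup_{\|\beta\|_*\le1,\ \psi\in\Psi}\Big\{\big|P^\beta\psi-P_n^\beta\psi\big|-(P^\beta+P_n^\beta)(\psi'^2)\Big\}.
\]
Replacing $\psi$ by $\lambda\psi$ and optimizing over $\lambda>0$ gives, for all these $\beta$ and $\psi$,
\begin{equation}\label{eq:grad}
\big|P^\beta\psi-P_n^\beta\psi\big|\le2\sqrt{\Gamma_n}\,\Big((P^\beta+P_n^\beta)(\psi'^2)\Big)^{1/2}.
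\end{equation}

\begin{theorem}\label{thm:grad}
\textup{(a)} Let $P$ be supported on a set $\W$ with martingale constant $M$, and let $\alpha\in(0,1)$. With probability at least $1-\alpha$,
\[
\Gamma_n\le C\,\frac{\Lambda_n+\log(1/\alpha)}{n}.
\]
\textup{(b)} Let $M$ be a martingale constant of the whole unit ball. For every $P$ with finite second moments,
\[
\E\,\Gamma_n\le C\,\frac{\Lambda_n}{n}\,\E\max_{i\le n}\|W_i\|^2 .
\]
\end{theorem}

The dimension does not appear, and the theorem covers nonlinear predictors too. Given a finite family $\mathcal F$ of functions bounded by one, apply it to $W=(f(X))_{f\in\mathcal F}$ with the supremum norm.

\subsection{A uniform bound on the profile function}

\begin{theorem}\label{thm:profile}
Let $P$ have finite second moments. For every sample and every $\|\beta\|_*\le1$,
\[
\max\big\{\dd(P^\beta|P_n^\beta)^2,\ \dd(P_n^\beta|P^\beta)^2\big\}\le24\,\Gamma_n .
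\]
Consequently $\sup_\beta R_n(\beta;2)\le24\,\Gamma_n$. If $P$ is supported in the unit ball and $\rho\ge2$, then $\sup_\beta R_n(\beta;\rho)\le2^{\rho-2}\cdot24\,\Gamma_n$.
\end{theorem}

\section{Using the profile function to choose the radius}\label{sec:radius}

\subsection{Selection of $\delta$ and out-of-sample guarantees}

\begin{theorem}\label{thm:cert}
Let $P$ be supported on a set $\W$ with martingale constant $M$, and let
\[
\delta\ge C\big(\Lambda_n+\log(1/\alpha)\big)/n .
\]
With probability at least $1-\alpha$, for all $\beta\in\R^m$ and all risk functionals $\varrho$,
\begin{equation}\label{eq:sandwich}
\varrho(P^\beta)\ \le\ \sup_{Q\in\U_\delta(P_n)}\varrho(Q^\beta)\ \le\ \sup_{Q\in\U_{4\delta}(P)}\varrho(Q^\beta).
\end{equation}
For order $\rho>2$, the first inequality holds on the same event with budget $2^{\rho-2}\delta$.
\end{theorem}

These are the two inequalities that one would have if the ball contained $P$. If $\hat\beta$ minimizes the middle term over any set, convex or not, then $\varrho(P^{\hat\beta})$ is at most the infimum of the right side over that set. For unbounded data, Theorem \ref{thm:grad}(b) and Markov's inequality give \eqref{eq:sandwich} with $\delta=C\Lambda_n\E\max_i\|W_i\|^2/(\alpha n)$.

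\begin{example}[Logistic regression and other smooth losses]
Let $\ell$ be convex with $H$-Lipschitz derivative. By \eqref{eq:sandwich} and Taylor's formula, the DRO estimator satisfies
\[
P^{\hat\beta}\ell\le\inf_\beta\Big\{P^\beta\ell+2\sqrt\delta\,\|\beta\|_*\big(P^\beta(\ell'^2)\big)^{1/2}+2H\delta\|\beta\|_*^2\Big\}.
\]
The choice of $\delta$ uses neither $H$, nor the noise level, nor the norm of a good predictor.
\end{example}

\begin{example}[Conditional value-at-risk]
Let $\mathrm{CVaR}_\tau(\mu)=\tau^{-1}\int_{1-\tau}^1x_\mu$. By \eqref{eq:sandwich} and the Cauchy--Schwarz inequality, for all $\beta$ and all $\tau\in(0,1]$ at once,
\[
\mathrm{CVaR}_\tau(P^\beta)\le\mathrm{CVaR}_\tau(P_n^\beta)+\|\beta\|_*\sqrt{\delta/\tau}.
\]
\end{example}

\subsection{Optimality for $\ell_q$ costs}
Let $\delta_n^*$ be the infimum of the budgets $\delta$ with the following property: for every $P$ on the unit ball of $\ell_q^m$, with probability at least $1-\alpha$, we have $P^\beta\ell\le\sup_{Q\in\U_\delta(P_n)}Q^\beta\ell$ for all $\beta$ and all convex $\ell$.

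\begin{theorem}\label{thm:opt}
Let $m\ge n\ge2^{20}$, $q\in[2,\infty]$, $\rho\ge2$ and $\alpha\le1/2$. Put $V=\min\{q,\log m\}$. Then, with constants depending only on $\rho$,
\[
\delta_n^*\asymp\min\Big\{1,\ \frac{V\log(e+n/V)+\log(1/\alpha)}{n}\Big\}.
\]
The lower bound already holds for the single loss $\ell(x)=|x|^\rho$.
\end{theorem}

For a uniform certificate, the RWPI scale $(V/n)^{\rho/2}$ is therefore too small by a logarithm when $\rho=2$, and by a power of $n/V$ when $\rho>2$.

\begin{remark}\label{rem:nonconvex}
Convexity cannot be dropped. Let $P$ be uniform on $\{0,1\}$ and $\ell(x)=\min\{1,(3x-1)_+\}$. Moving a sample point by $h$ raises $\ell$ by at most $9h^2$, so the worst-case loss is at most $P_n\ell+9\delta$. At any confidence level above $1/2$, a certificate thus requires $\delta$ of order $n^{-1/2}$.
\end{remark}

\subsection{The high-dimensional square-root LASSO}
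One might hope that the logarithm comes only from asking for all $\beta$ at once. For the square-root LASSO this is not so.

\begin{theorem}\label{thm:lasso}
In Example \ref{ex:lasso}, let $d\ge n\ge2^{20}$ and $\eta_n=n^{-1}\log d\,\log(e+n/\log d)$.

\textup{(a)} If $\lambda^2\ge C(\eta_n+n^{-1}\log(1/\alpha))$, then for every $P$, with probability at least $1-\alpha$, the quantity \eqref{eq:lasso} is at least $\MSE(\beta)$ for all $\beta$.

\textup{(b)} There is a $P$, with $Y=\beta_*^TX$ and $\|\beta_*\|_1=1$, for which the following has probability at least $2/3$. For every $\lambda\in(0,1/4]$, the minimum of \eqref{eq:lasso} is at most $4\lambda^2$, and every minimizer satisfies $\MSE(\hat\beta)\ge c\min\{1,\eta_n\}$.
\end{theorem}

Part (b) does not conflict with \cite{BKM}, whose coverage statements concern the optimal parameter and the optimal risk.

\subsection{Convex losses of several scores}
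Maxima of affine functions are the standard tractable losses in DRO \cite{EK}. They also have a dimension-free certificate.

\begin{theorem}\label{thm:pieces}
Let $P$ be supported on a set $\W$ with martingale constant $M$, let $k\ge1$, and let
\[
\delta\ge C\,\frac{k\Lambda_n+\log(1/\alpha)}{n}\,\log(e+n).
\]
With probability at least $1-\alpha$, we have $Pf\le\sup_{Q\in\U_\delta(P_n)}Qf$ for every $f$ that is a maximum of $k$ affine functions.
\end{theorem}

The linear dependence on $k$ is necessary. Let $P$ be uniform on the $2n$ coordinate vectors of $\ell_2^{2n}$, and let $S$ consist of $k\le n$ indices missed by the sample. The function $f(w)=\max_{j\in S}(w_j-1/2)_+$ has $k+1$ pieces and $Pf=k/(4n)$. Its worst-case loss is at most $\delta/2$, because $(h-1/2)_+\le h^2/2$.

If dependence on the number of parameters is acceptable, a short argument from a known variance bound handles general convex losses.

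\begin{proposition}\label{prop:vc}
Let $\mathcal F$ be a countable family of convex functions on $\R^m$ such that $\{af+b:f\in\mathcal F,\ a,b\in\R\}$ has pseudo-dimension $D$. Let $P$ be supported in the unit ball, $n\ge16$, and $\delta\ge C(D\log n+\log(1/\alpha))/n$. With probability at least $1-\alpha$, we have $Pf\le\sup_{Q\in\U_\delta(P_n)}Qf$ for all $f\in\mathcal F$.
\end{proposition}

\section{Conclusions}

For convex losses, a Wasserstein ball gives a certificate once it dominates each projection of the true distribution in convex order. This happens at a radius far below the one needed to contain that distribution, and we have found the order of this radius for $\ell_q$ costs with $q,\rho\ge2$.

Some questions remain. For $1\le\rho<2$, Jensen's inequality shows that the radius of Theorem \ref{thm:cert} is still sufficient. At $\rho=1$ the classical contraction principle removes the logarithm, and we do not know whether it can be removed for $1<\rho<2$. We also do not know the optimal logarithmic factor in Theorem \ref{thm:pieces}. The absolute constants have not been optimized, so the results give the order of $\delta$ and not a value for practical use.

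\appendix

\section{Proofs of the main results}\label{sec:proofs}

Throughout, $|\cdot|$ is the Euclidean norm on $\R^n$ and $a_j=2^{-j}$. The suprema over predictors and losses whose expectations we take may be restricted to countable dense sets.

\subsection{Two lemmas on multiscale codes}

A \emph{length function} on a countable set $\mathcal C$ is a map $L$ with $\sum_{\kappa\in\mathcal C}e^{-L(\kappa)}=1$. The point of the first lemma is that one bound $C\Lambda_n$ pays for all scales together.

\begin{lemma}\label{lem:code}
Let $w_1,\dots,w_n\in\W$ and $M^2\le n$. For each $j\ge0$ there are a countable set $\mathcal C_j$ with a length function $L_j$, a map $g_j:\mathcal C_j\to\R^n$, and a map $\kappa_j$ from the dual unit ball to $\mathcal C_j$, such that for every $\|\beta\|_*\le1$:
\begin{enumerate}
\item[(i)] $\kappa_j(\beta)$ determines $\kappa_0(\beta),\dots,\kappa_{j-1}(\beta)$;
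\item[(ii)] $|g_j(\kappa_j(\beta))_i-\beta^Tw_i|\le a_j$ for all $i$ and $j$;
\item[(iii)] $\sum_{j\ge0}a_j^2L_j(\kappa_j(\beta))\le C\Lambda_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\theta\in\R^m$ let
\[
\Phi(\theta)=\sup\ \E\Big[\Big\|\theta+\sum_t\eps_tb_tw'_t\Big\|-\frac12\sum_tb_t^2\Big],
\]
where the supremum is over finite predictable sequences $b_t\in\R$, $w'_t\in\W$. By \eqref{eq:M}, $\|\theta\|\le\Phi(\theta)\le\|\theta\|+M^2/2$. Placing one step in front of sequences started at $\theta\pm aw$ shows that
\[
\tfrac12\big(\Phi(\theta+aw)+\Phi(\theta-aw)\big)\le\Phi(\theta)+a^2/2\qquad(a>0,\ w\in\W).
\]
Put $p_a(\theta,w)=(\Phi(\theta+aw)-\Phi(\theta-aw))/(2a)$. For $\sigma=\pm1$ we then have
\begin{equation}\label{eq:step}
\Phi(\theta+\sigma aw)\le\Phi(\theta)+\sigma a\,p_a(\theta,w)+a^2/2 .
\end{equation}

Given $\beta$, start at $\theta=0$ and run stages $j=0,1,\dots$ without resetting $\theta$. In stage $j$, as long as some $i$ has $|\beta^Tw_i-p_{a_j}(\theta,w_i)|>a_j$, take the first such $i$ and add $\sigma a_jw_i$ to $\theta$, where $\sigma$ is the sign of that difference. By \eqref{eq:step}, each update lowers $\Phi(\theta)-\beta^T\theta$ by at least $a_j^2/2$. This quantity is nonnegative and starts at no more than $M^2/2$. If stage $j$ makes $T_j$ updates, it follows that
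\begin{equation}\label{eq:budget}
\sum_ja_j^2T_j\le M^2 .
\end{equation}

Let $N_j\in\mathbb Z^n$ record the signed number of updates made with each index in stage $j$, so that $\|N_j\|_1\le T_j$. Set $\mathcal C_j=(\mathbb Z^n)^{j+1}$ and $\kappa_j(\beta)=(N_0,\dots,N_j)$. This code determines the value $\theta_j$ of $\theta$ after stage $j$. We let $g_j$ have coordinates $p_{a_j}(\theta_j,w_i)$. Then (i) and (ii) hold.

Let $r=M^2/(2n)\le1/2$, and give $N\in\mathbb Z^n$ the probability $(\frac{1-r}{1+r})^nr^{\|N\|_1}$. Let $L_j$ be minus the logarithm of the product probability on $\mathcal C_j$. Since $\log\frac{1+r}{1-r}\le3r$,
\[
L_j(\kappa_j(\beta))\le\sum_{l\le j}\Big(\tfrac32M^2+T_l\log\frac{2n}{M^2}\Big).
\]
Now (iii) follows from \eqref{eq:budget} and $\sum_{j\ge l}a_j^2=\frac43a_l^2$.
\end{proof}

\begin{lemma}\label{lem:union}
For $0\le j\le J$, let $L_j$ be a length function on $\mathcal C_j$. For $\kappa\in\mathcal C_j$, let $\xi_j(\kappa)\ge0$ be random with $\Pr(\xi_j(\kappa)>s)\le e^{-s^2/128}$ for all $s>0$. There is a variable $Z\ge0$ with $\E e^Z\le2$ such that, for all choices of $\kappa_j\in\mathcal C_j$,
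\[
\sum_ja_j^2\xi_j(\kappa_j)^2\le C\Big(\sum_ja_j^2L_j(\kappa_j)+Z\Big).
\]
\end{lemma}

\begin{proof}
Let $U_j=\sum_\kappa\exp(\xi_j(\kappa)^2/256-L_j(\kappa))$. Then $U_j\ge1$, $\E U_j\le2$, and $\xi_j(\kappa)^2\le256(L_j(\kappa)+\log U_j)$ for every $\kappa$. Take $Z=\frac34\sum_ja_j^2\log U_j$. Since $\frac34\sum_ja_j^2\le1$, H\"older's inequality gives $\E e^Z\le2$.
\end{proof}

\subsection{Proof of the contraction inequality}

Let $\Psi_+$ be the set of convex nondecreasing $C^1$ functions on $[-1,1]$ that vanish at $-1$.

\begin{lemma}\label{lem:offset}
For $w_1,\dots,w_n\in\W$, let
\[
\Delta=\sup_{\|\beta\|_*\le1,\ \psi\in\Psi_+}\ \sum_{i=1}^n\big[\eps_i\psi(\beta^Tw_i)-\psi'(\beta^Tw_i)^2\big].
\]
Then $0\le\Delta\le C(\Lambda_n+Z)$ for a variable $Z\ge0$ with $\E e^Z\le2$.
\end{lemma}

\begin{proof}
Taking $\psi=0$ gives $\Delta\ge0$. Since $0\le\psi\le2\psi'$, every summand is at most $1$. We may therefore assume $M^2\le n$. Write $x_i=\beta^Tw_i$.

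\emph{Step 1: reduction to sums of hinges.}
For $s>0$ let $t(s)=\inf\{x\in[-1,1]:\psi'(x)>s\}$, with $t(s)=1$ if the set is empty. Then
\[
\psi(x)=\int_0^\infty(x-t(s))_+\,ds,\qquad\psi'(x)^2\ge\int_0^\infty2s\,\one\{x>t(s)\}\,ds .
\]
So the sum in $\Delta$ is at most
\[
\int_0^\infty\sum_i\big[\eps_i(x_i-t(s))_+-2s\,\one\{x_i>t(s)\}\big]\,ds .
\]
The integrand is nonpositive for $s\ge1$. With $K=\lceil\log_2(2n)\rceil$, the range $s\le2^{-K}$ contributes at most $1$. In the remaining range write $s=(1+y)2^{-k}$ with $1\le k\le K$ and $y\in[0,1]$, and bound the integral over $y$ by a supremum. With $z_{ik}=x_i-t_k$, this gives
\begin{equation}\label{eq:hinges}
\Delta\le1+\sup_{\|\beta\|_*\le1,\ t\in[-1,1]^K}\ \sum_{(i,k):\,z_{ik}>0}\big[\eps_i2^{-k}z_{ik}-2\cdot4^{-k}\big].
\end{equation}
Note that $K\le C\Lambda_n$. A sum of distinct powers of two is at most twice its largest term, so for any set $A$ of indices,
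\begin{equation}\label{eq:lac}
2\sum_{k\in A}4^{-k}\ge\frac12\Big(\sum_{k\in A}2^{-k}\Big)^2 .
\end{equation}

\emph{Step 2: levels.}
Let $J\ge0$ be the least integer with $na_J^2\le M^2$. Then $M^2(J+1)\le C\Lambda_n$. Given $(\beta,t)$, round each $t_k$ to a nearest point $t_k^j$ of $a_j\mathbb Z\cap[-1,1]$. Extend the code of Lemma \ref{lem:code} to
\[
\bar\kappa_j=(\kappa_j(\beta),t^0,\dots,t^j).
\]
Uniform weights on the grids add at most $K(j+2)^2$ to its length. The new length functions therefore still satisfy
\begin{equation}\label{eq:len}
\sum_ja_j^2\bar L_j(\bar\kappa_j)\le C\Lambda_n .
\end{equation}

Put $z^j_{ik}=g_j(\kappa_j(\beta))_i-t_k^j$, so that $|z^j_{ik}-z_{ik}|\le2a_j$. The \emph{level} of the pair $(i,k)$ is the first $j\le J$ with $z_{ik}^j>2a_j$, if there is one. The set $I_j$ of pairs of level $j$ is determined by $\bar\kappa_j$. These pairs satisfy
\begin{equation}\label{eq:range}
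0<z_{ik}\le8a_j\qquad\text{for }(i,k)\in I_j .
\end{equation}
The upper bound is trivial for $j=0$. For $j\ge1$ it follows from $z_{ik}\le z^{j-1}_{ik}+2a_{j-1}\le4a_{j-1}$.

A pair without a level has $z_{ik}\le4a_J$. For fixed $i$, let $v$ be the sum of $2^{-k}$ over such pairs with $z_{ik}>0$. By \eqref{eq:lac}, they contribute at most $4a_Jv-v^2/2\le8a_J^2$ to \eqref{eq:hinges}. All pairs without a level thus contribute at most $8M^2$.

\emph{Step 3: one level and one code.}
Fix $j$ and a value $\kappa$ of $\bar\kappa_j$. This fixes $I=I_j$ and $t^j$. Put $v_i=\sum_{k:(i,k)\in I}2^{-k}$ and $\chi(z)=\min\{z_+,8a_j\}$, and define
\[
S(\kappa)=\sup_{\|\beta\|_*\le1,\ \|t-t^j\|_\infty\le a_j}\ \sum_{(i,k)\in I}\eps_i2^{-k}\chi(\beta^Tw_i-t_k).
\]
By \eqref{eq:lac} and \eqref{eq:range}, if $(\beta,t)$ has code $\kappa$, then level $j$ contributes at most $S(\kappa)-|v|^2/2$ to \eqref{eq:hinges}.

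We claim that
\begin{equation}\label{eq:mean}
\E S(\kappa)\le2\big(M+a_j\sqrt K\big)|v| .
\end{equation}
By Jensen's inequality, we may replace the $\eps_i$ by standard Gaussians $\gamma_i$ at the cost of a factor $\sqrt{\pi/2}$. Let $y_k^2=2^{-k}\sum_{i:(i,k)\in I}v_i$, so that $\sum_ky_k^2=|v|^2$. The function $\chi$ is $1$-Lipschitz. By Cauchy--Schwarz, the increment of the Gaussian process between $(\beta,t)$ and $(\beta',t')$ has variance at most
\[
\sum_{(i,k)\in I}v_i2^{-k}(z_{ik}-z'_{ik})^2\le2\sum_iv_i^2(x_i-x_i')^2+2\sum_ky_k^2(t_k-t_k')^2 .
\]
The right side is the increment variance of the process
\[
\sqrt2\sum_i\gamma_iv_i\beta^Tw_i+\sqrt2\sum_k\gamma'_ky_k(t_k-t^j_k),
\]
where the $\gamma'_k$ are further independent standard Gaussians. Conditioning on the $|\gamma_i|$ in \eqref{eq:M} gives $\E\|\sum_i\gamma_iv_iw_i\|\le M|v|$. The expected supremum of this process is therefore at most $\sqrt2(M+a_j\sqrt K)|v|$. The Sudakov--Fernique inequality now proves \eqref{eq:mean}.

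Changing $\eps_i$ changes $S(\kappa)$ by at most $16a_jv_i$. Let $\xi_j(\kappa)=(S(\kappa)-\E S(\kappa))_+/(a_j|v|)$, and set $\xi_j(\kappa)=0$ if $I$ is empty or the code $\kappa$ never occurs. The bounded differences inequality gives $\Pr(\xi_j(\kappa)>s)\le e^{-s^2/128}$. Maximizing over $|v|$, we get
\[
S(\kappa)-\tfrac12|v|^2\le\tfrac12\big(2M+2a_j\sqrt K+a_j\xi_j(\kappa)\big)^2\le6M^2+6a_j^2K+\tfrac32a_j^2\xi_j(\kappa)^2 .
\]

\emph{Step 4: summation.}
Adding the levels gives
\[
\Delta\le1+8M^2+6M^2(J+1)+8K+\tfrac32\sup_{\beta,t}\sum_{j\le J}a_j^2\xi_j(\bar\kappa_j)^2 .
\]
Lemma \ref{lem:union} and \eqref{eq:len} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grad}]
Let $W_1',\dots,W_n'$ be an independent sample, and write $x_i=\beta^TW_i$ and $x_i'=\beta^TW_i'$. Then $n\Gamma_n\le\E[G\mid W_1,\dots,W_n]$, where
\[
G=\sup_{\sigma=\pm1,\ \beta,\ \psi}\ \sum_i\big[\sigma(\psi(x_i')-\psi(x_i))-\psi'(x_i')^2-\psi'(x_i)^2\big].
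\]
Exchanging $W_i$ and $W_i'$ at random replaces $\sigma$ by $\sigma\eps_i$ and does not change the law of $G$. Call the resulting variable $\tilde G$.

(a) On $[-1,1]$, every $\psi\in\Psi$ can be written as a constant plus $\psi_1(x)+\psi_2(-x)$, where $\psi_1,\psi_2\in\Psi_+$ have derivatives $(\psi'(x))_+$ and $(\psi'(-x))_-$. Moreover, $\psi'(x)^2=\psi_1'(x)^2+\psi_2'(-x)^2$. The constant cancels in $\tilde G$. Thus $\tilde G$ is at most a sum of eight nonnegative suprema, one for each sign, sample and monotone part. Given the two samples, each has the form of $\Delta$. By Lemma \ref{lem:offset} and convexity of the exponential,
\[
\E\exp\big(n\Gamma_n/C-\Lambda_n\big)\le\E\exp\big(\tilde G/C-\Lambda_n\big)\le2
\]
for a suitable $C$. Markov's inequality gives (a).

(b) Condition on both samples, and let $b$ be the largest norm of their points. If $b=0$ then $\tilde G=0$. Otherwise, replacing each point $w$ by $w/b$ and $\psi$ by $b^{-2}\psi(b\,\cdot)$ divides $\tilde G$ by $b^2$. The argument in (a) then bounds the conditional mean of $\tilde G$ by $C\Lambda_nb^2$. Finally, $\E b^2\le2\E\max_i\|W_i\|^2$.
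\end{proof}

\subsection{Proofs for the profile function and the certificates}

\begin{proof}[Proof of Proposition \ref{prop:iso}]
Choose $z$ with $\|z\|=\beta^Tz=1$. Couple $W\sim P_0$ with $T$ uniform on $(0,1)$ so that $\beta^TW=x_\nu(T)$, and let $Q$ be the law of $W+u(T)z$. The cost bound is immediate, and $Q^\beta$ is the law of $(x_\nu+u)(T)$. If $\ell$ is convex and Lipschitz, with right derivative $\ell'$, then $\ell'(x_\mu)\in\mathcal K$. By convexity and \eqref{eq:proj},
\[
\mu\ell-Q^\beta\ell\le\langle\ell'(x_\mu),x_\mu-x_\nu-u\rangle\le0 .
\]
Hence $\mu\preceq Q^\beta$.

Conversely, let $\mu\preceq Q^\beta$ and $\D_2(Q,P_0)<\infty$. The Hardy--Littlewood--P\'olya characterization of convex order gives $\langle\varphi,x_\mu\rangle\le\langle\varphi,x_{Q^\beta}\rangle$ for all $\varphi\in\mathcal K$. Therefore $\dd(\mu|\nu)\le\dd(Q^\beta|\nu)\le\D_2(Q,P_0)^{1/2}$.
\end{proof}

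\begin{proof}[Proof of Theorem \ref{thm:profile}]
Let $(\mu,\nu)$ be $(P^\beta,P_n^\beta)$ in either order, and take a nondecreasing version of the projection $u$. For $s<s'$,
\[
0\le u(s')-u(s)\le(x_\nu+u)(s')-(x_\nu+u)(s).
\]
Hence $u=h(x_\nu+u)$ for a nondecreasing $1$-Lipschitz function $h$, which we extend to $\R$ with the same properties. Let $\psi\in\Psi$ be a primitive of $h$. Like every convex function with $1$-Lipschitz derivative, it satisfies
\[
\psi(y)\ge\psi(x)+h(x)(y-x)+\tfrac12(h(y)-h(x))^2 .
\]
Applying this to $(x,y)=(x_\nu+u,x_\mu)$ and to $(x,y)=(x_\nu,x_\nu+u)$ gives
\begin{align*}
\psi(x_\mu)-\psi(x_\nu+u)&\ge u\,(x_\mu-x_\nu-u)+\tfrac12(h(x_\mu)-u)^2,\\
\psi(x_\nu+u)-\psi(x_\nu)&\ge\tfrac12u^2+\tfrac12h(x_\nu)^2 .
\end{align*}
Add these inequalities and integrate over $(0,1)$. The first term on the right vanishes by \eqref{eq:proj}. Since $h(x_\mu)^2\le3(h(x_\mu)-u)^2+\frac32u^2$, we obtain
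\[
\mu\psi-\nu\psi\ge\tfrac14\|u\|_{L^2}^2+\tfrac16(\mu+\nu)(\psi'^2).
\]
The definition of $\Gamma_n$, applied to $\psi/6$, gives $\mu\psi-\nu\psi\le\frac16(\mu+\nu)(\psi'^2)+6\Gamma_n$. So $\|u\|_{L^2}^2\le24\Gamma_n$.

The function $R_n$ is invariant under positive scaling of $\beta$, so Proposition \ref{prop:iso} gives the bound for $\rho=2$. If $P$ is supported in the unit ball, then $|x_\mu-x_\nu|\le2$. It follows that $|u|\le2$, since otherwise truncation would give a closer element of $\mathcal K$. Thus $\int|u|^\rho\le2^{\rho-2}\int u^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cert}]
By Theorem \ref{thm:grad}, $24\Gamma_n\le\delta$ with probability at least $1-\alpha$. Work on this event. The case $\beta=0$ is trivial, and by rescaling $\varrho$ we may assume $\|\beta\|_*=1$. Proposition \ref{prop:iso} and the bounds on $u$ just proved give a $Q$ with $P^\beta\preceq Q^\beta$ and $\D_\rho(Q,P_n)\le2^{\rho-2}\delta$ for all $\rho\ge2$. This proves the first inequality.

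For the second, let $Q\in\U_\delta(P_n)$. Then
\[
\dd(Q^\beta|P^\beta)\le\dd(Q^\beta|P_n^\beta)+\dd(P_n^\beta|P^\beta)\le2\sqrt\delta .
\]
Proposition \ref{prop:iso} with $P_0=P$ gives $\tilde Q\in\U_{4\delta}(P)$ with $Q^\beta\preceq\tilde Q^\beta$.
\end{proof}

\subsection{Proofs of the lower bounds}

Both lower bounds use one construction. Let $m\ge n\ge2^{20}$, $V=\min\{q,\log m\}$, and
\[
s=\big\lceil\min\{V/4,\ 2^{-20}n\}\big\rceil .
\]
Then $s\le V\le q$, $2^s\le\sqrt m$ and $n/s\ge2^{19}$. Let $N$ be the power of two with $\frac12\sqrt{n/s}<N\le\sqrt{n/s}$. Then $N\ge512$ and $D:=2^sN\le m$.

Let $H$ be an $N\times N$ matrix of signs with orthogonal rows. Index $D$ of the coordinates of $\R^m$ by $(\sigma,y)\in\{\pm1\}^s\times[N]$; all vectors constructed below vanish on the other coordinates. Define $sN$ \emph{atoms}, in $s$ groups of size $N$, by
\[
w_{k,x}(\sigma,y)=\sigma_kH_{xy},\qquad k\in[s],\ x\in[N].
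\]
Let $S$ be a set of pairs $(k,x)$ with at most one pair from each group, and put
\[
\beta_S(\sigma,y)=\frac1D\prod_{(k,x)\in S}(1+\sigma_kH_{xy}).
\]
This is the uniform probability vector on a set of $D2^{-|S|}$ coordinates. Averaging first over $\sigma$ and then over $y$ shows that
\begin{equation}\label{eq:riesz}
\beta_S^Tw_{k,x}=\one\{(k,x)\in S\}.
\end{equation}

Give each atom the probability $\pi$ defined by $(1-\pi)^n=16/N$. Then $\log(N/16)/(2n)\le\pi\le(\log N)/n$. The total mass of the atoms is at most $(\log N)/N\le1/64$, and
\begin{equation}\label{eq:spi}
s\pi\ge c\min\{1,\ V\log(e+n/V)/n\}.
\end{equation}
Call an atom \emph{unseen} if it does not occur in the sample. The events that distinct atoms are unseen are negatively correlated. The number of unseen atoms in a group therefore has mean $16$ and variance at most $16$, so it is zero with probability at most $1/16$. Two applications of Markov's inequality show that the following event $\mathcal E$ has probability at least $3/4$: at least $s/2$ groups contain an unseen atom, and at most $128s$ atoms are unseen. On $\mathcal E$, let $S$ consist of one unseen atom from each group that has one.

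\begin{proof}[Proof of Theorem \ref{thm:opt}]
The upper bound follows from Theorem \ref{thm:cert} and Example \ref{ex:lq}, together with $\D_\rho(P,P_n)\le2^\rho$.

For the lower bound, let $P$ put mass $\pi$ on each unit vector $D^{-1/q}w_{k,x}$ and the remaining mass on $0$. On $\mathcal E$ take $\beta=D^{1/q}\beta_S$, for which $\|\beta\|_*=2^{|S|/q}\le2$. By \eqref{eq:riesz}, the score vanishes on the sample. For $\ell(x)=|x|^\rho$ the worst-case loss is then at most $2^\rho\delta$, while the true loss is $|S|\pi\ge s\pi/2$. So $\delta_n^*\ge2^{-\rho-1}s\pi$, and \eqref{eq:spi} applies.

Next let $P$ put mass $\pi'=\min\{1/2,\log(1/\alpha)/(4n)\}$ on the first coordinate vector $e_1$ and the rest on $0$. All samples equal $0$ with probability at least $e^{-2n\pi'}>\alpha$. In that case, for $\beta=e_1$, the worst-case loss is $\delta$ and the true loss is $\pi'$. So $\delta_n^*\ge\pi'$.
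\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lasso}]
Part (a) is Theorem \ref{thm:cert} for the square loss in $\ell_\infty^{d+1}$.

For (b), use the construction with $m=d$ and $q=\infty$. Let $\one$ be the all-ones vector on the $D$ coordinates. Put mass $\pi$ on each point $(X,Y)=(w_{k,x},0)$, and the remaining mass on the \emph{main point}
\[
X=\frac12\Big(\one+\frac1n\sum_{k,x}w_{k,x}\Big),\qquad Y=\frac12 .
\]
All entries lie in $[-1,1]$, and $Y=\beta_*^TX$ for $\beta_*=\one/D$. By Markov's inequality, the main point has empirical mass at least $1/2$ with probability at least $31/32$. Work on the intersection of this event with $\mathcal E$, which has probability more than $2/3$.

For any $\beta$, let $F$ and $F'$ be the sums of $\beta^Tw_{k,x}$ over the seen and the unseen atoms, respectively. Put $r=1-\one^T\beta-(F+F')/n$, which is twice the residual at the main point. At most $n$ atoms are seen, and each has empirical mass at least $1/n$. Hence
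\[
\sqrt{\MSE_n(\beta)}\ge\Big(\frac{r^2}8+\frac{F^2}{n^2}\Big)^{1/2}\ge\frac14\Big(|r|+\frac{|F|}n\Big).
\]
Also, $\|\beta\|_1\ge\one^T\beta=1-r-F/n-F'/n$. For $\lambda\le1/4$ these two bounds give
\[
\sqrt{\MSE_n(\beta)}+\lambda\|\beta\|_1\ge\lambda(1-F'/n).
\]
The vector $\beta_S/(1+|S|/n)$ fits the sample exactly, so at that vector the left side equals $\lambda/(1+|S|/n)$. It follows that the minimum of \eqref{eq:lasso} is at most $4\lambda^2$. It also follows that every minimizer has $F'\ge|S|/(1+|S|/n)\ge s/4$. By Cauchy--Schwarz over the unseen atoms,
\[
\MSE(\hat\beta)\ge\frac{\pi F'^2}{128s}\ge\frac{s\pi}{2048}.
\]
Now apply \eqref{eq:spi}.
\end{proof}

\subsection{Proofs for losses of several scores}

\begin{proof}[Proof of Theorem \ref{thm:pieces}]
We may assume $M^2\le n$, since otherwise $\delta\ge4$ and the ball contains $P$. For $f(w)=\max_{l\le k}(\beta_l^Tw+b_l)$, put $r_l=\|\beta_l\|_*$ and
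\[
f_\lambda(w)=\max_l(\beta_l^Tw+b_l+\lambda r_l^2).
\]
Strong duality \cite[Theorem 1]{BM} states that
\[
\sup_{Q\in\U_\delta(P_n)}Qf=\inf_{\gamma\ge0}\Big\{\gamma\delta+\frac1n\sum_i\sup_w\big(f(w)-\gamma\|w-W_i\|^2\big)\Big\}.
\]
The term with $\gamma=0$ is at least $Pf$. For $\gamma>0$ the inner supremum equals $f_{1/(4\gamma)}(W_i)$. Since $(\lambda f)_1=\lambda f_\lambda$, it suffices to show that with probability at least $1-\alpha$,
\begin{equation}\label{eq:goal}
Pf\le P_nf_1+\delta/4\qquad\text{for all such }f .
\end{equation}

\emph{Step 1: bounded parameters.}
Discard the pieces that are nowhere maximal on the unit ball. This leaves $Pf$ unchanged and does not increase $f_1$. Repeat a piece if necessary to keep $k$ of them, and subtract a constant so that $f(0)=0$. With $r=\max_lr_l$, we then have $|f|\le r$ on the unit ball and $|b_l|\le2r$. If $r\ge4$, then $f_1\ge r^2-3r\ge r$ on the ball, and \eqref{eq:goal} holds.

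We may thus assume $r_l\le4$ and $|b_l|\le8$. Write $\beta_l=r_l\theta_l$ with $\|\theta_l\|_*=1$. Rounding $r_l$ and $b_l$ to multiples of $1/n$ changes $f$ and $f_1$ by at most $C/n$ on the ball. So we may restrict $(r_l,b_l)_{l\le k}$ to a set of at most $(Cn)^{2k}$ values.

\emph{Step 2: a smooth function between $f$ and $f_1$.}
For $x\in\R^k$, let $h_x(\tau)=\max_l(x_l+r_l^2-r_l\tau)$, which is convex and nonincreasing in $\tau$. Let
\[
\Theta(x)=\min_{\tau\in\R}\{h_x(\tau)+\tau^2/2\},
\]
with minimizer $\tau(x)\ge0$. Since $-\tau(x)$ is a subgradient of $h_x$ at $\tau(x)$, for all real $a$ and $\tau$ we have
\begin{equation}\label{eq:sub}
h_x(\tau+a)+\tau^2/2\ge\Theta(x)-a\tau(x)+(\tau-\tau(x))^2/2 .
\end{equation}
The inequality $(r_l-\tau/2)^2\ge0$, and \eqref{eq:sub} with $a=\tau=0$, give
\begin{equation}\label{eq:between}
\max_lx_l+\tau(x)^2/4\le\Theta(x)\le\max_l(x_l+r_l^2)-\tau(x)^2/2 .
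\end{equation}
By \eqref{eq:sub} and monotonicity, for $a\ge0$,
\begin{equation}\label{eq:mod}
x_l-ar_l\le x_l'\le x_l\ \text{ for all }l\quad\Longrightarrow\quad\Theta(x)-a\tau(x)\le\Theta(x')\le\Theta(x).
\end{equation}
Regard $\Theta$ and $\tau$ as functions of $w$ through $x_l=\beta_l^Tw+b_l$. Then \eqref{eq:between} yields
\begin{equation}\label{eq:off2}
Pf-P_nf_1\le(P-P_n)\Theta-\tfrac14(P+P_n)\tau^2 .
\end{equation}

\emph{Step 3: chaining.}
Fix $w_1,\dots,w_n\in\W$, and let $\Theta_i$ and $\tau_i$ be the values at $w_i$. Let $J$ be the least integer with $na_J^2\le1$. For $0\le j\le J$, let $\Theta_i^j$ be the value of $\Theta$ at the vector with coordinates
\[
b_l+r_l\big(g_j(\kappa_j(\theta_l))_i-a_j\big).
\]
Let $\Theta^{-1}_i$ be its value at $(b_l-r_l)_l$, which does not depend on $i$. By \eqref{eq:mod}, $0\le\Theta_i-\Theta_i^j\le2a_j\tau_i$ for all $j\ge-1$. In particular, $|\Theta^j-\Theta^{j-1}|\le4a_j|\tau|$.

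The vector $\Theta^j-\Theta^{j-1}$ is determined by the code consisting of $(r_l,b_l,\kappa_j(\theta_l))_{l\le k}$. With product weights, the lengths of these codes satisfy \eqref{eq:len} with $Ck\Lambda_n$ on the right. For each code, let $\xi_j=\langle\eps,\Theta^j-\Theta^{j-1}\rangle_+/|\Theta^j-\Theta^{j-1}|$, with $0/0=0$. By Hoeffding's inequality, Lemma \ref{lem:union} applies to these variables. Therefore, uniformly in $f$,
\begin{align*}
\sum_i\eps_i(\Theta_i-\Theta_i^{-1})-\tfrac14|\tau|^2
&\le|\tau|\Big(2+4\sum_{j=0}^Ja_j\xi_j\Big)-\tfrac14|\tau|^2\\
&\le8+32(J+1)\sum_{j=0}^Ja_j^2\xi_j^2\ \le\ C\log(e+n)\,(k\Lambda_n+Z),
\end{align*}
where $\E e^Z\le2$. Now symmetrize \eqref{eq:off2} as in the proof of Theorem \ref{thm:grad}. The constant $\Theta^{-1}$ cancels, and two suprema of the form just bounded remain. Jensen's and Markov's inequalities give \eqref{eq:goal}.
\end{proof}

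\begin{proof}[Proof of Proposition \ref{prop:vc}]
Functions that are constant on the unit ball need no argument. Normalize each of the others to have minimum $0$ and maximum $1$ on the ball. By Sauer's lemma, on any $2n$ points of the ball the normalized class has a $1/n$-cover in the supremum norm of size $\mathcal N\le(Cn)^{2D}$. Put $L=\log(10\mathcal N/\alpha)$. By \cite[Theorem 6]{MP}, with probability at least $1-\alpha$, every $f$ in the class satisfies
\[
Pf-P_nf\le\sqrt{18\,\mathrm{Var}_n(f)L/n}+15L/(n-1),
\]
where $\mathrm{Var}_n$ is the unbiased sample variance. With $\eta=36L/n$ and $s^2=P_nf^2$, the right side is at most $s\sqrt\eta+\eta$.

It suffices to treat $\delta=36\eta$. We may assume $\delta\le4$, since otherwise the ball contains $P$. Let $\zeta_i$ be a subgradient of $f$ at $W_i$. Comparison with a minimizer on the ball gives $f(W_i)\le2\|\zeta_i\|_*$. Move each $W_i$ in a direction norming $\zeta_i$, by a distance proportional to $\|\zeta_i\|_*$, at total cost $\delta$. This raises the mean of $f$ by at least $s\sqrt\delta/2=3s\sqrt\eta$, which is enough if $s\ge\sqrt\eta/2$.

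If $s<\sqrt\eta/2$, move instead a fraction $\delta/4$ of each sample point to a maximizer of $f$ on the ball. This costs at most $\delta$ and raises the mean by at least $9\eta(1-s)\ge2\eta$, which is again enough.
\end{proof}

\end{document}
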